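\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\nd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Square Root Law for Curves\\ on Random Complete Intersections}
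\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the expected number of real curves of fixed genus~$g$ and
degree $d\ge2g+1$ on a random complete intersection of fixed codimension
in~$\PP^n$ is the square root of the number of complex curves,
up to a factor of~$\ee^{o(n)}$.
We determine both numbers to this order.
If the curves move in families, the same relation holds between the volume
of the real locus of the family and its degree in the Chow embedding.
Among curves, such a law was known only for lines,
and only up to a factor of~$\ee^{O(n)}$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
The number of real solutions of an enumerative problem depends on its data,
but has a well-defined average if the data are random.
By a theorem of Kostlan~\cite{Ko} and Shub-Smale~\cite{SS},
the average number of real solutions of a system of polynomial equations
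is exactly the square root of the number of complex ones.
B\"urgisser conjectured that this \textsf{square root law} persists,
on the logarithmic scale, for lines on hypersurfaces of large dimension;
this was proved by Basu-Lerario-Lundberg-Peterson~\cite{BLLP}.
Their argument uses that the space of lines is compact and homogeneous
and that real lines have a large signed count.
To our knowledge, whether the law holds for any other curves,
even for conics, has remained open.
In this paper, we establish it for curves of every genus~$g$ and
every degree $d\ge2g+1$, with an error which is smaller than that of~\cite{BLLP}.
The proof makes no use of signed counts.

\subsection{Curve counts}
\label{counts_subs}

\noindent
Throughout the paper, we fix integers $g\ge0$, $d\ge2g+1$, and $l\ge1$,
and set
$$k=d+1-g.$$
A nonsingular connected curve $C\subset\PP^n$ of genus~$g$ and degree~$d$
spans at most a~$\PP^{k-1}$.
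Let $\cM$ be the open subset of the Hilbert scheme consisting of
the curves that do span a~$\PP^{k-1}$.
It is nonsingular and irreducible of dimension
$$M=(n+1)d+(n-3)(1-g).$$
A curve is \textsf{real} if it is preserved by the conjugation;
it need not have real points.\\

\noindent
The \textsf{Chow form} of $C\in\cM$ is the irreducible polynomial
of bidegree $(d,d)$ in a pair $(\ell_1,\ell_2)$ of linear forms
which vanishes if and only if $\ell_1$ and $\ell_2$ have a common zero on~$C$.
We view it as a tensor
$$\ch(C)\in\Sym^d\C^{n+1}\otimes\Sym^d\C^{n+1}\subset(\C^{n+1})^{\otimes2d},$$
defined up to scaling.\\

\noindent
For a tuple $\ba=(a_1,\ldots,a_l)$ of integers $a_j\ge2$, let
$$\delta=M-\sum_{j=1}^l(a_jd+1-g).$$
This is the expected dimension of the space $\cM(X)\subset\cM$ of curves
on a complete intersection $X\subset\PP^n$ of multi-degree~$\ba$.
We always assume that $\delta\ge0$; in particular, $a_j=O(n)$.
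Given forms $F_j$ of degrees~$a_j$ on~$\C^{n+1}$ and linear forms
$\lambda_1,\ldots,\lambda_\delta$ on $(\C^{n+1})^{\otimes2d}$,
we count the curves $C\in\cM$ such~that
\begin{equation}\label{problem_e}
F_1|_C=\ldots=F_l|_C=0,\qquad
\lambda_1\big(\ch(C)\big)=\ldots=\lambda_\delta\big(\ch(C)\big)=0.
\end{equation}
Denote by $N_{\C}=N_{\C}(n;\ba)$ the number of solutions for general complex data.\\

\noindent
We give all spaces of forms the inner products induced from the tensor powers
of the standard one.
A \textsf{standard Gaussian} element of a real or complex inner-product space
has independent standard real or complex normal coordinates~$\xi$,
with $\E|\xi|^2=1$, in an orthonormal basis.
A standard Gaussian form~$F$ of degree~$a$ is thus a Kostlan polynomial:
$$\E\,F(x)\overline{F(y)}=\langle x,y\rangle^a.$$
Denote by $N_{\R}=N_{\R}(n;\ba)$ the expected number of real solutions
of~\eqref{problem_e} when the $F_j$ and~$\lambda_i$ are
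independent real standard Gaussians.\\

\noindent
If $\delta=0$, then $N_{\C}$ is the number of curves on a general~$X$
and $N_{\R}$ is the expected number of real curves on a random real~$X$.\footnote{If
in addition all $a_j\ge d$, the condition on the span is automatic.
By~\cite{GLP}, every nonsingular curve of genus~$g$ and degree~$d$ then imposes
$a_jd+1-g$ conditions on~$F_j$, and so a general~$X$ contains none of smaller span.}
If $\delta>0$, then $N_{\C}$ is the degree of the closure of~$\cM(X)$
in the Chow embedding.
This is the number of curves in~$\cM(X)$, counted with multiplicity,
that meet $\delta$ general linear subspaces of codimension~2.
By Crofton's formula, $N_{\R}$ is the expected volume of the real locus
of~$\cM(X)$ divided by the volume of~$\R\PP^\delta$.

\subsection{Real counts and complex counts}
\label{law_subs}

\begin{thm}\label{law_thm}
Let $g\ge0$, $d\ge2g+1$, and $l\ge1$.
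There exists $K>0$ such~that
$$\Big|\log N_{\R}(n;\ba)-\frac12\log N_{\C}(n;\ba)\Big|\le Kn^{13/14}\log n
\qquad\text{and}\qquad \log N_{\C}(n;\ba)\ge n$$
for all $n\ge K$ and all $\ba$ with $\delta\ge0$.
In particular, $\log N_{\R}/\log N_{\C}\to1/2$ as $n\to\infty$,
uniformly in~$\ba$.
\end{thm}

\noindent
The case treated in~\cite{BLLP} is $(g,d)=(0,1)$ and $\ba=(2n-3)$.
It is shown there that
$$(2n-3)!!\le N_{\R}\le b^nN_{\C}^{1/2}$$
for some $b>1$.
The left-hand side is the signed count of real lines found by
Finashin-Kharlamov~\cite{FK} and Okonek-Teleman~\cite{OT};
a similar count of 3-planes appears in~\cite{FK2}.
The two bounds differ by an exponential factor.
Theorem~\ref{law_thm} closes this gap and shows that
the signed count is exponentially smaller than the average;
see Section~\ref{examples_subs}.\\

\noindent
If $\delta>0$, it is essential that the $\lambda_i$ are Gaussian
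in the whole space of linear forms.
B\"urgisser-Lerario~\cite{BL} show that the expected number of real lines
meeting $2n-2$ random real subspaces of codimension~2 in~$\PP^n$
grows as $(\pi^2/4)^n$, while the complex number grows as~$4^n$.
Thus, the law with error~$\ee^{o(n)}$ fails for these special hyperplanes.
We also note that Theorem~\ref{law_thm} concerns expectations and fixed~$(g,d)$.
It says nothing about curves of growing degree on a fixed variety,
such as a quintic threefold.

\subsection{Outline of the paper}
\label{outline_subs}

\noindent
Theorem~\ref{law_thm} follows from Theorem~\ref{main_thm} in
Section~\ref{main_sec}, which evaluates the two counts separately.
In Section~\ref{det_sec}, we apply the Kac-Rice formula and
invariance, as is done in~\cite{BLLP} for lines.
This expresses each count as an integral over the space of curves in~$\PP^{k-1}$,
which is not compact in general, but does not depend on~$n$.
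The integrand is a moment of the determinant of a matrix made up of
one block of bounded width and $n+1-k$ independent copies of another block~$Y$.
We then state three propositions about this determinant and deduce
Theorem~\ref{main_thm} from them in Section~\ref{pf_sec}.\\

\noindent
The identity $\E\,YY^*=\Id$ holds at every curve and leads to the upper bounds,
which are proved in Section~\ref{upper_sec}.
We show in Section~\ref{lower_sec} that these bounds are nearly attained
at the curves at which $\E\,Y^*Y$ is also close to a scalar.
By Section~\ref{bal_sec}, Mumford's theorem on Chow stability provides
such curves over~$\R$.
The square root law holds because the complex integrand is thus
almost maximal at some real curves.\\

\noindent
Several of the techniques are borrowed.
Rescaling a random matrix so that both of the above expectations become scalar is
the operator scaling of Gurvits~\cite{Gu};
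its relation to determinants of large Gaussian matrices appears in~\cite{MS}.
Our choice of curves is a variation on the balanced embeddings of Zhang~\cite{Zh}
and on~\cite{KN}, and Lemma~\ref{norm_lmm} is a peak section estimate
in the spirit of~\cite{Ti}.
Section~\ref{bulk_subs} adapts the resolvent method of~\cite{SB}.
Section~\ref{last_subs} splits a sphere into two parts and treats them separately,
as is done in~\cite{RV} and elsewhere in the study of small singular values.

\section{Main theorem}
\label{main_sec}

\noindent
We give the asymptotics of $N_{\C}$ and $N_{\R}$ in Section~\ref{asym_subs}
and specialize them in Section~\ref{examples_subs}.

\subsection{Asymptotic formulas}
\label{asym_subs}

\noindent
The system~\eqref{problem_e} consists of $a_jd+1-g$ equations of degree~$a_j$
for each~$j$ and of $\delta$ equations of degree~$2d$
in the components of the map $C\to\PP^n$.
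We define its \textsf{B\'ezout number} by
$$B=(2d)^\delta\prod_{j=1}^la_j^{\,a_jd+1-g}.$$

\begin{thm}\label{main_thm}
Let $g\ge0$, $d\ge2g+1$, and $l\ge1$.
There exists $K>0$ such~that
$$\exp\big(-Kn^{13/14}\log n\big)\le
\frac{N_{\C}}{B},\ \frac{N_{\R}}{\sqrt B}\le n^K$$
for all $n\ge K$ and all $\ba$ with $\delta\ge0$.
\end{thm}

\noindent
Since $B\ge2^M$ and $M\ge2n-O(1)$, this implies Theorem~\ref{law_thm}.
It also implies that there are real data in general position for which
\eqref{problem_e} has at least $N_{\C}^{1/2}\ee^{-o(n)}$ real solutions.

\subsection{Some examples}
\label{examples_subs}

\noindent
For lines on a hypersurface of degree $2n-3$, we have $B=(2n-3)^{2n-2}$.
This agrees with Zagier's formula
$$N_{\C}\sim\sqrt{27/\pi}\,(2n-3)^{2n-7/2};$$
see~\cite{GM}.
By Theorem~\ref{main_thm} and Stirling's formula,
$N_{\R}=(2n-3)!!\,\ee^{n+o(n)}$.\\

\noindent
If $n$ is even, a general hypersurface of degree $(3n-2)/2$ in~$\PP^n$
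contains finitely many conics.
The expected number of real ones is
$$N_{\R}=\bigg(\frac{3n-2}{2}\bigg)^{(3n-1)/2}\ee^{o(n)}.$$

\noindent
If $g=1$ and $a_1+\ldots+a_l=n+1$, then $\delta=0$ for every $d\ge3$.
The expected number of real elliptic normal curves of degree~$d$
on a random Calabi-Yau complete intersection is therefore
$$N_{\R}=\big(a_1^{a_1}\cdots a_l^{a_l}\big)^{d/2}\ee^{o(n)}.$$

\section{Determinantal formulas}
\label{det_sec}

\noindent
We treat the two counts together.
Let $\F$ be $\R$ or~$\C$ and $\beta=\dim_{\R}\F$.
We write $\E_{\F}$ for the expectation with respect to Gaussians over~$\F$
when the field needs to be specified.
From now on, $n$ is large and $K$ denotes a positive constant which may change
from line to line.
It may depend on $g,d,l$ and on the compact set and constants
in the statement being proved, but not on~$n$ or~$\ba$.
The operator, Hilbert-Schmidt, and trace norms are denoted by
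$\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$, respectively.

\subsection{Curves in a fixed linear space}
\label{setup_subs}

\noindent
Let $\cR\subset\cM$ be the space of curves contained in the first
coordinate~$\PP^{k-1}$, $\cR_{\F}$ be the manifold of its $\F$-points, and
$$V=(\C^k)^*,\qquad r=\dim\cR,\qquad m=n+1-k.$$
Thus, $M=km+r$.
The variety $\cR$ is nonsingular, irreducible, and independent of~$n$.\\

\noindent
For $C\in\cR$ and $a\ge1$, let $H_a=H^0(C,\cO(a))$ and
$I_a\subset\Sym^aV$ be the space of forms vanishing on~$C$.
Since $d\ge2g+1$, the curve $C$ is nonspecial and projectively normal~\cite{Mu1}.
Its ideal sheaf is therefore 3-regular, and so
\begin{equation}\label{normal_e}
H_a=\Sym^aV/I_a,\qquad \dim H_a=ad+1-g,\qquad
I_a=\Sym^{a-3}V\cdot I_3\quad\text{if}~a\ge3.
\end{equation}
We give $H_a$ the quotient norm.\\

\noindent
A vector $v\in T_C\cR$ is a normal vector field along~$C$.
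It defines a homomorphism
$$I_a\longrightarrow H_a,\qquad F\longmapsto\nd F(v),$$
which is the derivative along~$v$ of the \textsf{$a$-th Hilbert map}
$C\mapsto I_a$ into a Grassmannian.
By~\eqref{normal_e}, the third Hilbert map is an injective immersion.
We fix the metric it induces on~$\cR$; thus, $|v|$ is the Hilbert-Schmidt norm
of the above homomorphism with $a=3$.\\

\noindent
If $\ell_2$ does not vanish identically on~$C$, the Chow form factors as
\begin{equation}\label{factor_e}
\ch(C)(\ell_1,\ell_2)=\ell_1(p_1)\cdots\ell_1(p_d)
\end{equation}
for suitable lifts $p_i\in\C^k$ of the zeros of~$\ell_2$ on~$C$.
If the derivative of $[\ch]$ along~$v$ vanishes, the zeros of a general~$\ell_2$
are thus stationary to first order, and so $v=0$.
Hence, the \textsf{Chow map} $C\mapsto[\ch(C)]$ is also an immersion.\\

\noindent
We normalize $\ch(C)$ to be of norm~1 and define a Hermitian form on~$V$ by
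$$\mu_C(u)=\sum_{s=1}^{2d}\big|\iota_s(u)\ch(C)\big|^2,$$
where $\iota_s(u)$ is the contraction of the $s$-th factor with~$u$.
Its trace is~$2d$.
It is positive definite, since $\mu_C(u)=0$ implies by~\eqref{factor_e}
that $u$ vanishes on~$C$.

\subsection{The Kac-Rice formula}
\label{KR_subs}

\noindent
For $C\in\cR$, let
$$H=H_{a_1}\oplus\ldots\oplus H_{a_l}\oplus\C^\delta;$$
this space is of dimension~$M$.
We define random homomorphisms $Y\!:V\to H$ and $Y_0\!:T_C\cR\to H$ by
\begin{align*}
Yu&=\big(uG_1,\ldots,uG_l,\zeta_1(u),\ldots,\zeta_\delta(u)\big),\\
Y_0v&=\bigg(\frac{\nd F_1(v)}{\sqrt{a_1}},\ldots,\frac{\nd F_l(v)}{\sqrt{a_l}},
\frac{\lambda_1(\nd\ch(v))}{\sqrt{2d}},\ldots,
\frac{\lambda_\delta(\nd\ch(v))}{\sqrt{2d}}\bigg).
\end{align*}
Here $G_j\in H_{a_j-1}$ and $F_j\in I_{a_j}$ are standard Gaussians,
$\lambda_i$ is a standard Gaussian in the space of linear forms
on $(\C^k)^{\otimes2d}$ vanishing on~$\ch(C)$, and
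$\zeta_i$ is a centered Gaussian linear form with
$$\E|\zeta_i(u)|^2=\mu_C(u)/2d.$$
All of these are independent.
If $C$ is real, all spaces above have real structures, and
the Gaussians can be taken over either field.
Let $Y_1,\ldots,Y_m$ be independent copies of~$Y$, independent of~$Y_0$, and
$$\Delta_C=\det\big((Y_0,Y_1,\ldots,Y_m)\!:T_C\cR\oplus V^m\longrightarrow H\big),$$
computed in orthonormal bases.
If $r=0$, the block $Y_0$ is absent.

\begin{lmm}\label{KR_lmm}
For every $C\in\cR_{\F}$,
\begin{equation}\label{iso_e}
\E_{\F}\,YY^*=\Id_H.
\end{equation}
Furthermore,
\begin{equation}\label{KR_e}
N_{\F}=n^{O(1)}\,\frac{B^{\beta/2}}{(m!)^{\beta k/2}}
\int_{\cR_{\F}}\E_{\F}|\Delta_C|^\beta\,\nd\!\vol(C),
\end{equation}
where $n^{O(1)}$ is a factor between $n^{-K}$ and~$n^K$.
\end{lmm}

\begin{proof}
The norms on $V\otimes H_{a-1}$ and on~$H_a$ are both quotients of
the norm on~$V^{\otimes a}$.
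The adjoint of the multiplication map $V\otimes H_{a-1}\to H_a$
is thus an isometric embedding.
This gives~\eqref{iso_e} on the summands~$H_{a_j}$.
On~$\C^\delta$, it follows from $\tr\mu_C=2d$.
The cross terms vanish by independence.\\

\noindent
The left-hand sides in~\eqref{problem_e} form a Gaussian section~$\sigma$
of a rank~$M$ vector bundle over the manifold $\cM_{\F}$ of $\F$-points of~$\cM$.
In the quotient metric, $\sigma(C)$ is a standard Gaussian for every~$C$.
By Sard's theorem, $\sigma$ is almost surely transverse to zero;
over~$\C$, it almost surely has $N_{\C}$ zeros.
The Kac-Rice formula \cite[Theorem~6.2]{AW} thus gives
\begin{equation}\label{KR0_e}
N_{\F}=c_{\F}^{-M}\int_{\cM_{\F}}
\E_{\F}\big[\,|\det\nabla\sigma(C)|^\beta\,\big|\,\sigma(C)=0\big],
\qquad c_{\R}=\sqrt{2\pi},\quad c_{\C}=\pi.
\end{equation}
The integrand is a density which is invariant under the orthogonal
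or unitary group.
We integrate it along the fibers of the map
$\cM_{\F}\to\Gr_{\F}(k,n+1)$ sending each curve to its span.
The result is the volume of the Grassmannian times an integral over~$\cR_{\F}$.\\

\noindent
At $C\in\cR$, we identify the tangent space of the Grassmannian with~$V^m$.
An element $u$ of the $i$-th copy of~$V$ lifts to the deformation
$x\mapsto x+tu(x)e_{k+i}$ of~$C$, where $e_{k+i}$ is a coordinate vector.
The corresponding derivative of~$F_j|_C$ is
$$u\,\frac{\partial F_j}{\partial x_{k+i}}\bigg|_C=\sqrt{a_j}\,uG_{ij}.$$
The $G_{ij}\in H_{a_j-1}$ are standard Gaussians which are independent of
each other and of the restrictions~$F_j|_{\C^k}$,
since they involve different monomials.
The corresponding derivative of $\ch(C)$ is a sum of $2d$ orthogonal tensors,
each with one factor $e_{k+i}$ and all other factors in~$\C^k$.
Its squared norm is~$\mu_C(u)$.
These derivatives for different~$i$ are orthogonal to each other and
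to~$(\C^k)^{\otimes2d}$.\\

\noindent
The condition $\sigma(C)=0$ and the derivatives along $T_C\cR$ involve only
the restrictions of the data to $\C^k$ and~$(\C^k)^{\otimes2d}$.
Conditionally on $\sigma(C)=0$, the map $\nabla\sigma(C)$ is therefore
distributed as $(Y_0,\ldots,Y_m)$ with the components multiplied by
$\sqrt{a_j}$ and~$\sqrt{2d}$.
Its determinant is distributed as~$\sqrt B\Delta_C$.
Finally,
$$c_{\F}^{-M}\vol\Gr_{\F}(k,n+1)
=n^{O(1)}\,c_{\F}^{-km}\prod_{i=1}^k\vol\big(S^{\beta(m+i)-1}\big)
=n^{O(1)}(m!)^{-\beta k/2}$$
by Stirling's formula.
\end{proof}

\noindent
By~\eqref{iso_e}, the covariance
$$Q_u=\E\,(Yu)(Yu)^*$$
satisfies $0\le Q_u\le|u|^2\Id$.
Equivalently, if $G$ is the standard Gaussian vector on which $Y$ depends, then
\begin{equation}\label{contr_e}
Yu=A_uG\qquad\text{with}\quad\|A_u\|\le|u|.
\end{equation}

\subsection{Estimates for the determinant}
\label{est_subs}

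\noindent
The next three propositions are proved in Sections~\ref{upper_sec},
\ref{bal_sec}, and~\ref{lower_sec}, respectively.

\begin{prp}\label{upper_prp}
For $\F=\R,\C$,
\begin{equation}\label{upper_e1}
\int_{\cR_{\F}}\E_{\F}|\Delta_C|^\beta\,\nd\!\vol(C)\le n^K(m!)^{\beta k/2}.
\end{equation}
If $\cB\subset\cR$ is compact, then
\begin{equation}\label{upper_e2}
\E_{\F}|\Delta_C|^4\le n^K(m!)^{2k}\qquad\forall~C\in\cB\cap\cR_{\F}.
\end{equation}
\end{prp}

\begin{prp}\label{bal_prp}
There exist a compact set $\cB\subset\cR$ and $K_0>0$ with the following property.
For all large~$n$ and all~$\ba$ with $\delta\ge0$,
there is a real curve $C_0$ such that the ball of radius $n^{-1/2}$
around~$C_0$ in~$\cR$ is contained in~$\cB$ and
\begin{equation}\label{bal_e}
\E_{\C}\,Y^*Y\le\big(m+K_0\sqrt n\big)\Id_V
\end{equation}
at every point of this ball.
\end{prp}

\begin{prp}\label{lower_prp}
Let $\cB\subset\cR$ be compact and $K_0>0$.
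If $C\in\cB$ satisfies~\eqref{bal_e}, then
$$\E_{\C}|\Delta_C|^2\ge(m!)^k\exp\big(-Kn^{13/14}\log n\big).$$
\end{prp}

\section{Proof of Theorem~\ref{main_thm}}
\label{pf_sec}

\noindent
The two upper bounds are immediate from \eqref{KR_e} and~\eqref{upper_e1}.
For the lower bounds, we restrict the integral in~\eqref{KR_e} to
the ball of Proposition~\ref{bal_prp}.
This ball and its real locus are of volume at least~$n^{-K}$.
The lower bound on~$N_{\C}$ thus follows from Proposition~\ref{lower_prp}.\\

\noindent
Let $C$ be a real point of the ball.
In real orthonormal bases, $\Delta_C=\sum f_\alpha\xi^\alpha$ is a homogeneous
polynomial of degree~$M$ with real coefficients in independent standard normal
variables~$\xi$.
It is the same polynomial over both fields.
Over~$\C$, the monomials $\xi^\alpha$ are orthogonal with squared norms~$\alpha!$.
Over~$\R$, the same holds for the monic Hermite polynomials,
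and the $f_\alpha$ are the degree~$M$ coefficients of the Hermite expansion
of~$\Delta_C$.
Thus,
$$\E_{\R}\Delta_C^2\ge\sum_\alpha f_\alpha^2\,\alpha!=\E_{\C}|\Delta_C|^2.$$
Combining this with H\"older's inequality, \eqref{upper_e2}, and
Proposition~\ref{lower_prp}, we obtain
$$\E_{\R}|\Delta_C|\ge
\frac{(\E_{\R}\Delta_C^2)^{3/2}}{(\E_{\R}\Delta_C^4)^{1/2}}
\ge(m!)^{k/2}\exp\big(-Kn^{13/14}\log n\big).$$
The lower bound on~$N_{\R}$ now follows from~\eqref{KR_e}.

\section{Norms of sections and balanced curves}
\label{bal_sec}

\noindent
This section contains the geometric input to the estimates.
We first compare the quotient norm on~$H_a$ with the $L^2$-norm
and then use this comparison to prove Proposition~\ref{bal_prp}.

\subsection{Comparison of norms}
\label{norm_subs}

\noindent
Let $\nu$ be the Fubini-Study measure on~$C$, normalized to be of total mass~$d$.
For $s\in H_a$, we denote by $|s|$ its pointwise norm,
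by $\|s\|_\infty$ the maximum of~$|s|$, and by $\|s\|$ the quotient norm.
By the Cauchy-Schwarz inequality, $\|s\|_\infty\le\|s\|$.
Throughout this subsection, $C$ lies in a fixed compact set $\cB\subset\cR$.

\begin{lmm}\label{norm_lmm}
For all $a\ge1$ and $s\in H_a$,
$$\bigg|\,a\int_C|s|^2\nd\nu-\|s\|^2\bigg|\le Ka^{-1/2}\|s\|^2.$$
\end{lmm}

\begin{proof}
Let $\rho$ be the restriction map from $\Sym^aV$ onto~$H_a$,
with the $L^2$-norm on the target, and $\cT=\rho\rho^*$.
Thus,
$$(\cT s)(x)=\int_C\frac{\langle x,y\rangle^as(y)}{|y|^{2a}}\,\nd\nu(y),
\qquad \|s\|^2=\langle\cT^{-1}s,s\rangle_{L^2}.$$
It is sufficient to show that
$\|a\cT s-s\|_\infty\le Ka^{-1/2}\|s\|_\infty$,
since every eigenvalue of the self-adjoint operator~$a\cT$ is then
within $Ka^{-1/2}$ of~1.\\

\noindent
Suppose $\|s\|_\infty=1$ and $x\in\C^k$ is a unit vector over a point of~$C$.
We parametrize $C$ near this point by a holomorphic map $y(z)$, with $|z|<\epsilon$,
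such~that
$$y(0)=x,\qquad \langle x,y(z)\rangle=1,\qquad |y'(0)|=1.$$
In this coordinate,
$$\log|y|^2=|z|^2+O(|z|^3),\qquad \nd\nu=\pi^{-1}\big(1+O(|z|)\big)\nd^2z.$$
We choose $\epsilon$, independently of $C$ and~$x$, so that the first error term
is at most $|z|^2/10$.
On the rest of~$C$, the ratio $|\langle x,y\rangle|/|y|$ is uniformly less than~1,
and so the contribution to the integral is exponentially small in~$a$.
The function $h(z)=s(y(z))$ is holomorphic and $|h|\le|y|^a$.
Therefore,
$$\bigg|a(\cT s)(x)-\frac a\pi\int_{|z|<\epsilon}h(z)\ee^{-a|z|^2}\nd^2z\bigg|
\le K\ee^{-a/K}+Ka\int_{\C}\big(|z|+a|z|^3\big)\ee^{-a|z|^2/3}\nd^2z
\le Ka^{-1/2}.$$
By the mean value property, the second term on the left-hand side is
$s(x)(1-\ee^{-a\epsilon^2})$.
\end{proof}

\begin{crl}\label{mult_crl}
For all $a\ge1$, $s\in H_a$, and $u\in H_b$ with $b=1,3$,
\begin{equation}\label{mult_e}
\|s\|^2\le Ka\int_C|s|^2\nd\nu,\qquad \|us\|\ge(Ka)^{-K}\|u\|\,\|s\|.
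\end{equation}
\end{crl}

\begin{proof}
The first inequality follows from Lemma~\ref{norm_lmm} for large~$a$
and from compactness for the remaining~$a$.
Suppose $\|u\|=1$.
The pairs $(C,u)$ form a compact set.
By the Weierstrass preparation theorem, $u$ is locally the product of
a monic polynomial of degree at most~$bd$ and of a function
which is uniformly bounded away from zero.
Thus,
$$\nu\big(\{|u|\le t\}\big)\le Kt^{1/K}\qquad\forall~t>0.$$
Since $|s|^2\le Ka\int|s|^2\nd\nu$ everywhere,
the set $\{|u|\le t\}$ carries at most half of $\int|s|^2\nd\nu$
for some~$t$ of the form~$(Ka)^{-K}$.
For this~$t$,
$$d\,\|us\|^2\ge\int_C|us|^2\nd\nu\ge\frac{t^2}2\int_C|s|^2\nd\nu.$$
The second inequality now follows from the first.
\end{proof}

\begin{crl}\label{cov_crl}
With the Gaussians taken over~$\C$,
\begin{enumerate}
\item[(1)] if $u\in V$ is a unit vector, all but at most $ld$ eigenvalues of~$Q_u$
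are at least~$n^{-K}$;
\item[(2)] if $v\in T_C\cR$ is a unit vector, $\E|Y_0v|^2\le n^K$ and
at least $r$ eigenvalues of the covariance of~$Y_0v$ are at least~$n^{-K}$.
\end{enumerate}
\end{crl}

\begin{proof}
(1) The operator $Q_u$ is block-diagonal.
On~$\C^\delta$, it is the scalar $\mu_C(u)/2d\ge1/K$.
On~$H_{a_j}$, it is $LL^*$, where $L\!:H_{a_j-1}\to H_{a_j}$ is
the multiplication by~$u$.
The cokernel of~$L$ is of dimension~$d$, and its singular values
are at least~$n^{-K}$ by~\eqref{mult_e}.\\

\noindent
(2) If $F\in I_a$, then $\|\nd F(v)\|_\infty\le Ka\|F\|$.
Along with the first inequality in~\eqref{mult_e} and $\dim H\le Kn$,
this gives the bound on $\E|Y_0v|^2$.
If $\delta\ge r$, the summand $\C^\delta$ provides the required eigenvalues,
because the Chow map is an immersion.
If $\delta<r$, one of the degrees $a=a_j$ is at least~$n/K$.
By the definition of the metric on~$\cR$, there is a unit vector $q\in I_3$
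with $\|\nd q(v)\|\ge1/K$.
For every $G\in\Sym^{a-3}V$,
$$qG\in I_a,\qquad \|qG\|\le\|G\|,\qquad \nd(qG)(v)=\nd q(v)\,G|_C.$$
The covariance of $\nd F_j(v)$ is thus at least $LL^*$,
where $L\!:H_{a-3}\to H_a$ is the multiplication by~$\nd q(v)$.
Since $\dim H_{a-3}\ge r$ for large~$n$, the claim follows from~\eqref{mult_e}.
\end{proof}

\subsection{Proof of Proposition~\ref{bal_prp}}
\label{balpf_subs}

\noindent
Let $|\ba|=a_1+\ldots+a_l$.
We define a Hermitian form on~$V$ by
$$\Omega_C(u)=|\ba|\int_C|u|^2\nd\nu+\frac{\delta}{2d}\,\mu_C(u).$$
Its trace is $|\ba|d+\delta=km+O(1)$.
If $\{s_i\}$ is an orthonormal basis for~$H_{a-1}$, then $\sum|s_i|^2=1$
everywhere on~$C$.
By Lemma~\ref{norm_lmm},
$$\sum_i\|us_i\|^2=a\int_C|u|^2\nd\nu+O(\sqrt a)$$
for unit vectors $u\in V$, uniformly on compact subsets of~$\cR$.
Thus,
$$\E|Yu|^2=\Omega_C(u)+O(\sqrt n).$$
On a compact set, $\Omega_C$ is Lipschitz in~$C$ with constant~$O(n)$.
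It is therefore sufficient to find a real curve~$C_0$, in a compact set
independent of $n$ and~$\ba$, such that $\Omega_{C_0}$ is a scalar.\\

\noindent
If $g=0$, we take $C_0$ to be the curve with the coordinates
$\binom di^{1/2}z^i$, where $0\le i\le d$.
It is preserved by a unitary action of $\mathrm{SU}(2)$ which is irreducible on~$V$.
The claim then follows from Schur's lemma.\\

\noindent
Suppose $g\ge1$.
Choose a real curve $C_*\in\cR$, for example by embedding a real curve with
a real point~$p$ by the linear system~$|dp|$.
Let $f=\ch(C_*)$.
By \cite[Theorem~4.15]{Mu2}, a nonsingular curve of genus $g\ge1$ embedded by
a complete linear system of degree at least $2g+1$ is Chow stable.
This means that the orbit map $h\mapsto h\cdot f$ is proper on~$\SL_k(\C)$.\\

\noindent
For a nonzero polynomial $\phi$ of bidegree $(d,d)$ on $V\times V$, let
$$\Phi(\phi)=\E_{\C}\log\big|\phi(\ell_1,\ell_2)\big|,$$
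with $\ell_1,\ell_2\in V$ independent standard Gaussians.
This Mahler measure differs from $\log\|\phi\|$ by a bounded function.
The function
$$\Psi\!:\SL_k(\R)\longrightarrow\R,\qquad
\Psi(h)=\frac{|\ba|}2\,\Phi(h\cdot f)+\frac\delta{2d}\log\|h\cdot f\|,$$
thus attains its minimum at some~$h_0$.
The inequality $\Psi(h_0)\le\Psi(\Id)$ gives $\|h_0\cdot f\|\le K$.
The real curve $C_0=h_0C_*$ therefore lies in a compact set
independent of $n$ and~$\ba$.\\

\noindent
It remains to differentiate~$\Psi$.
Let $\phi=h_0\cdot f$.
The function
$$(h_1,h_2)\longmapsto\E_{\C}\log\big|\phi(\ell_1h_1,\ell_2h_2)\big|$$
on pairs of invertible matrices is symmetric.
It is also smooth, as can be seen by moving $h_1$ and~$h_2$ into
the Gaussian density.
By~\eqref{factor_e} and Crofton's formula, its values at $(h,\Id)$ and $(\Id,\Id)$
differ by $\int_{C_0}\log(|hx|/|x|)\,\nd\nu$.
Let $\xi$ be a real symmetric matrix with eigenvalues~$\xi_i$, and
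$x_i\in V$ be the coordinates in an orthonormal eigenbasis.
At $t=0$,
$$\frac{\nd}{\nd t}\Phi\big(\ee^{t\xi}\!\cdot\phi\big)
=2\sum_{i=1}^k\xi_i\int_{C_0}|x_i|^2\nd\nu,\qquad
\frac{\nd}{\nd t}\log\big\|\ee^{t\xi}\!\cdot\phi\big\|
=\sum_{i=1}^k\xi_i\,\mu_{C_0}(x_i).$$
Thus, $\sum\xi_i\Omega_{C_0}(x_i)=0$ whenever $\tr\xi=0$.
Since $C_0$ is real, the matrix of~$\Omega_{C_0}$ is real symmetric.
We conclude that it is a scalar.

\section{Upper bounds}
\label{upper_sec}

\noindent
In this section, we prove Proposition~\ref{upper_prp}.
For $j=1,\ldots,m$, let $P_j$ be the projection onto the orthogonal complement
of the images of $Y_0,Y_{j+1},\ldots,Y_m$ in~$H$.
It is independent of $Y_1,\ldots,Y_j$, and its rank is at least~$jk$.
By the Gram-Schmidt procedure,
\begin{equation}\label{GS_e}
|\Delta_C|^2=\det(Y_0^*Y_0)\prod_{j=1}^m\det\big(Y_j^*P_jY_j\big).
\end{equation}
If the rank of $P_j$ exceeds~$jk$, one of the factors indexed by
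$0,j+1,\ldots,m$ vanishes.\\

\noindent
Let $P$ be a fixed orthogonal projection of rank~$jk$ and $Z=\tr Y^*PY$.
By \eqref{iso_e} and~\eqref{contr_e}, $Z$ is a nonnegative quadratic form
in~$G$ with mean~$jk$ and eigenvalues at most~$k$.
Gaussian integration by parts gives
$$\E Z^{s+1}\le(jk+2sk)\,\E Z^s\qquad\forall~s\in\mathbb Z^{\ge0}.$$
By the inequality between the arithmetic and geometric means,
$$\E\det(Y^*PY)^2\le\E(Z/k)^{2k}\le(j+4k)^{2k}.$$
Integrating the square of~\eqref{GS_e} over $Y_1,\ldots,Y_m$, in this order,
we obtain
\begin{equation}\label{fourth_e}
\E_{\F}|\Delta_C|^4\le n^K(m!)^{2k}\,\E_{\F}\det(Y_0^*Y_0)^2,
\end{equation}
with $K$ independent of~$C$.
This holds for every choice of the metric on~$\cR$.
If $\E|Y_0v|^2\le n^K$ for all unit vectors~$v$, the last factor
in~\eqref{fourth_e} is at most~$n^K$ by Hadamard's inequality.
Thus, \eqref{upper_e2} follows from Corollary~\ref{cov_crl}(2);
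for real $C$ and~$v$, the number $\E|Y_0v|^2$ is the same over both fields.\\

\noindent
The integral in~\eqref{upper_e1} does not depend on the metric on~$\cR$.
We evaluate it in the metric induced by the product of the Chow map and
of the Hilbert maps of degrees $3,a_1,\ldots,a_l$,
followed by the Pl\"ucker and Segre embeddings.
In this metric,
$$\E|Y_0v|^2\le(1+\delta)|v|^2$$
everywhere on~$\cR$.
By~\eqref{fourth_e}, the integrand in~\eqref{upper_e1} is then
at most $n^K(m!)^{\beta k/2}$.
It remains to show that the volume of~$\cR_{\F}$ is at most~$n^K$.\\

\noindent
By Crofton's formula, this volume is at most $\vol(\F\PP^r)$ times the degree of
the closure of the image of~$\cR$.
Fix a dense affine open subset of~$\cR$ over which $I_2$, $I_3$, and the line
spanned by the Chow form have regular bases.
If $a\ge3$, by~\eqref{normal_e} some collection of products of monomials
with the basis elements of~$I_3$ is generically a basis for~$I_a$.
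The Pl\"ucker coordinates of~$I_a$ are thus polynomials of degree at most
$\dim\Sym^aV$ in finitely many regular functions which do not depend on~$a$.
Since $a_j\le Kn$, our map is given on this affine variety by polynomials
of degree at most~$n^K$.
By B\'ezout's theorem, the degree of its image is also bounded by a power of~$n$.
This establishes~\eqref{upper_e1}.

\section{Lower bounds}
\label{lower_sec}

\noindent
In this section, all Gaussians are complex and $C\in\cB$ satisfies~\eqref{bal_e}.
We estimate most of the factors in~\eqref{GS_e} precisely and
the remaining $O(n^{13/14})$ factors up to powers of~$n$.

\subsection{Proof of Proposition~\ref{lower_prp}}
\label{lowerpf_subs}

\noindent
Let $c=ld+k$.
The next two lemmas are proved in Sections~\ref{bulk_subs} and~\ref{last_subs}.

\begin{lmm}\label{bulk_lmm}
With probability at least $3/4$,
$$Y_j^*P_jY_j\ge\big(j-Kn^{13/14}\big)\Id_V\qquad\forall~j=1,\ldots,m.$$
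\end{lmm}

\begin{lmm}\label{last_lmm}
Let $P$ be the orthogonal projection onto a fixed subspace $W\subset H$
of dimension~$ck$.
Each of the maps
$$Y_0\!:T_C\cR\longrightarrow H\qquad\text{and}\qquad
P(Y_1,\ldots,Y_c)\!:V^c\longrightarrow W$$
has smallest singular value at least~$n^{-K}$ with probability at least~$1/2$.
The constant $K$ does not depend on~$W$.
\end{lmm}

\noindent
Let $J=\lceil Kn^{13/14}\rceil$, with $K$ as in Lemma~\ref{bulk_lmm};
for large~$n$, $c<J<m$.
By the two lemmas,
\begin{equation}\label{good_e}
\det(Y_0^*Y_0)\prod_{j=J+1}^m\det\big(Y_j^*P_jY_j\big)
\ge n^{-K}\big((m-J)!\big)^k
\end{equation}
with probability at least~$1/4$.\\

\noindent
If the factors in~\eqref{GS_e} indexed by $0,c+1,\ldots,m$ are nonzero,
$P_c$ is of rank~$ck$.
The product of the remaining factors is then
$|\det P_c(Y_1,\ldots,Y_c)|^2$.
By Lemma~\ref{last_lmm}, its expectation over $Y_1,\ldots,Y_c$
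is at least~$n^{-K}$.
If $j>c$, we apply Lemma~\ref{last_lmm} to a subspace of the image of~$P_j$
and restrict the map to one copy of~$V$.
This shows that the expectation of $\det(Y_j^*P_jY_j)$ over~$Y_j$
is at least~$n^{-K}$.
Integrating~\eqref{GS_e} over $Y_1,\ldots,Y_J$, in this order,
and then using~\eqref{good_e}, we find~that
$$\E|\Delta_C|^2\ge n^{-KJ}\big((m-J)!\big)^k\ge n^{-(K+k)J}(m!)^k.$$
This is the claim of Proposition~\ref{lower_prp}.

\subsection{Proof of Lemma~\ref{bulk_lmm}}
\label{bulk_subs}

\noindent
For operators $A$ on~$H$ and $\Theta$ on~$V$, let
$$S(A)=\E\,Y^*AY,\qquad T(\Theta)=\E\,Y\Theta Y^*.$$
The expectations are over~$Y$ only, so that $S(A)$ is random if $A$~is.
Both maps preserve positivity.
By \eqref{iso_e} and~\eqref{contr_e},
\begin{equation}\label{ST_e}
T(\Id)=\Id,\qquad \tr S(A)=\tr A,\qquad \|S(A)\|\le\|A\|_1.
\end{equation}
The entries of $Y^*AY$ in an orthonormal basis are Gaussian quadratic forms
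with Hilbert-Schmidt norms at most~$\|A\|_2$. Thus,
\begin{equation}\label{quad_e}
\E\big\|Y^*AY-S(A)\big\|^4\le K\|A\|_2^4.
\end{equation}

\noindent
Let $P_j'$ be the projection onto the orthogonal complement of the images of
$Y_{j+1},\ldots,Y_m$.
The main step is to show~that
\begin{equation}\label{mean_e}
S(\E P_j')\le\big(j+Kn^{13/14}\big)\Id.
\end{equation}
For $j=m$, this follows from~\eqref{bal_e}.
For $j<m$, let
\begin{gather*}
p=m-j,\qquad \eta=n^{6/7},\qquad
R=\bigg(\eta+\sum_{i=j+1}^mY_iY_i^*\bigg)^{-1},\\
\Gamma=S(\E R),\qquad \Theta=(1+\Gamma)^{-1},\qquad
\widetilde R=\big(\eta+pT(\Theta)\big)^{-1}.
\end{gather*}
Denote by $R'$ the operator defined as~$R$, but without the summand $i=m$,
and let
$$\Theta'=\big(1+Y_m^*R'Y_m\big)^{-1}.$$
The operators $R,R',\widetilde R$ are of norm at most $1/\eta$, and
\begin{equation}\label{leave_e}
\|R-R'\|_1\le k/\eta,\qquad RY_m=R'Y_m\Theta'.
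\end{equation}

\noindent
By~\eqref{quad_e}, the $L^2$-norm of $Y_m^*R'Y_m-S(R')$ is at most $K\sqrt n/\eta$.
By \eqref{ST_e} and~\eqref{leave_e}, replacing one of the blocks changes $S(R')$
by at most $2k/\eta$.
The Efron-Stein inequality \cite[Theorem~3.1]{BLM} thus bounds
the $L^2$-norm of $S(R')-S(\E R')$ by $K\sqrt n/\eta$ as well.
Since $\|S(\E R')-\Gamma\|\le k/\eta$, we obtain
\begin{equation}\label{Theta_e}
\E\|\Theta-\Theta'\|^2\le\E\big\|Y_m^*R'Y_m-\Gamma\big\|^2\le Kn/\eta^2.
\end{equation}
By the resolvent identity, symmetry, \eqref{leave_e}, and
the independence of $R'$ and~$Y_m$,
\begin{align*}
\E R-\widetilde R&=p\,\E\big[R\big(T(\Theta)-Y_mY_m^*\big)\big]\widetilde R\\
&=p\,\E\big[(R-R')T(\Theta)+R'Y_m(\Theta-\Theta')Y_m^*\big]\widetilde R.
\end{align*}
Since $\E\|Y_m\|_2^4\le Kn^2$, \eqref{leave_e}, \eqref{Theta_e}, and
the Cauchy-Schwarz inequality give
\begin{equation}\label{approx_e}
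\big\|\E R-\widetilde R\big\|_1
\le K\bigg(\frac n{\eta^2}+\frac{n^{5/2}}{\eta^3}\bigg)\le Kn^{-1/14}.
\end{equation}

\noindent
Let $s=\|\Gamma\|$.
By the first identity in~\eqref{ST_e}, $T(\Theta)\ge(1+s)^{-1}\Id$.
Along with \eqref{bal_e} and~\eqref{approx_e}, this implies~that
$$s\le\big\|S(\widetilde R)\big\|+Kn^{-1/14}
\le\frac{m+K_0\sqrt n}{\eta+p/(1+s)}+Kn^{-1/14}.$$
Multiplying by the denominator, which is at most~$2n$, we find~that
$$\eta s\le j+\frac p{1+s}+Kn^{13/14}.$$
If $s\ge n^{1/14}$, the middle term is at most~$n^{13/14}$.
Otherwise, $\eta s\le n^{13/14}$.
Since $P_j'\le\eta R$, \eqref{mean_e} follows in both cases.\\

\noindent
The trace of $S(\E P_j')$ is the expected rank of~$P_j'$ and so is at least~$jk$.
Since $\dim V=k$, the upper bound~\eqref{mean_e} implies~that
$$S(\E P_j')\ge\big(j-Kn^{13/14}\big)\Id.$$
It remains to compare $S(\E P_j')$ with $Y_j^*P_jY_j$.
Replacing one of the blocks changes $S(P_j')$ by at most~$2k$.
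By the bounded differences inequality \cite[Theorem~6.2]{BLM},
$$\Pr\big(\|S(P_j')-S(\E P_j')\|>n^{13/14}\big)\le K\exp\big(-n^{6/7}/K\big).$$
The difference $P_j'-P_j$ is a projection of rank at most~$r$, and so
$\|S(P_j')-S(P_j)\|\le r$.
By~\eqref{quad_e},
$$\Pr\big(\|Y_j^*P_jY_j-S(P_j)\|>n^{13/14}\big)\le Kn^{-12/7}.$$
The sum of these probabilities over $j=1,\ldots,m$ tends to~0,
which proves the lemma.

\subsection{Proof of Lemma~\ref{last_lmm}}
\label{last_subs}

\noindent
If at least $s$ eigenvalues of the covariance of a complex Gaussian vector~$w$
are at least~$\kappa$, then
\begin{equation}\label{ball_e}
\Pr\big(|w|\le t\big)\le(t^2/\kappa)^s\qquad\forall~t>0.
\end{equation}
We combine this with the fact that every subset of a fixed projective variety
of dimension~$s$ contains a $t$-net of at most $Kt^{-2s}$ points
for every $t\in(0,1)$.\\

\noindent
By Corollary~\ref{cov_crl}(2), $\|Y_0\|\le n^K$ with probability at least~$9/10$.
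Suppose this is the case and $|Y_0v|\le t$ for some unit vector~$v$.
Then $|Y_0v'|\le n^Kt$ for a unit vector~$v'$ representing a point of
a fixed $t$-net in $\PP(T_C\cR)$.
By~\eqref{ball_e} and Corollary~\ref{cov_crl}(2), the probability of this is at most
$$Kt^{-2(r-1)}\big(n^Kt^2\big)^r=Kn^{Kr}t^2.$$
This is less than $1/10$ if $t$ is a suitable negative power of~$n$,
which proves the claim for~$Y_0$.\\

\noindent
Let $L=P(Y_1,\ldots,Y_c)$.
By~\eqref{iso_e}, $\E\|L\|_2^2=c^2k$.
We may thus restrict to an event of probability at least $9/10$
on which $\|L\|\le K$.
For a unit vector $u=(u_1,\ldots,u_c)\in V^c$, the covariance of~$Lu$
is the compression to~$W$ of
\begin{equation}\label{cov_e}
\sum_{i=1}^cQ_{u_i}=T\bigg(\sum_{i=1}^cu_iu_i^*\bigg).
\end{equation}
We view $u$ as a $k\times c$ matrix and denote its $k$-th singular value
by~$\sigma_k(u)$.
Fix $\tau\in(0,1/2)$, to be chosen below.\\

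\noindent
Suppose first that $\sigma_k(u)<\tau$.
The point $[u]$ is then within $K\tau$ of the variety $\Sigma\subset\PP(V^c)$
of matrices of rank less than~$k$.
The codimension of~$\Sigma$ is $c-k+1=ld+1$, and so
$$\dim\Sigma=ck-ld-2.$$
If $|Lu|\le\tau$, then $|Lu'|\le K\tau$ for a unit vector~$u'$ representing
a point of a fixed $\tau$-net in~$\Sigma$.
Some component of~$u'$ is of norm at least~$c^{-1/2}$.
By~\eqref{cov_e}, Corollary~\ref{cov_crl}(1), and the min-max principle,
at least $ck-ld$ eigenvalues of the covariance of~$Lu'$ are at least~$n^{-K}$.
By~\eqref{ball_e}, the probability that such a vector~$u$ exists is at most
$$K\tau^{-2(ck-ld-2)}\big(n^K\tau^2\big)^{ck-ld}\le Kn^{Kck}\tau^4.$$
We choose $\tau$ to be a negative power of~$n$ for which this is less than~$1/10$.\\

\noindent
Suppose next that $\sigma_k(u)\ge\tau$.
By~\eqref{cov_e} and the first identity in~\eqref{ST_e},
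the covariance of~$Lu$ is at least $\tau^2\Id_W$.
We apply~\eqref{ball_e} at the points of a $t$-net in the set of all such~$[u]$.
The probability that $|Lu|\le t$ for some such~$u$ is at most
$$Kt^{-2(ck-1)}\big(Kt^2/\tau^2\big)^{ck}=K^{ck+1}t^2\tau^{-2ck}.$$
This is less than $1/10$ for a suitable negative power $t\le\tau$ of~$n$.
Thus, with probability at least $7/10$, $|Lu|>t$ for every unit vector $u\in V^c$.
This completes the proof of Lemma~\ref{last_lmm} and
of Theorems~\ref{law_thm} and~\ref{main_thm}.

\end{document}
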